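\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Xb}{\overline{X}}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\fin}{\hfill$\lrcorner$}

\begin{document}

\title{Regular quantizations and adjoint Hilbert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

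\begin{abstract}
Arezzo, Loi and Zuddas conjectured that a polarized K\"ahler metric with infinitely many balanced multiples is homogeneous. We prove this, in every dimension, for the polarized manifolds $(X,L)$ such that $-(K_X+tL)$ is ample at the largest root $t$ of $\chi(K_X+tL)$. On each Fano manifold this settles the conjecture for an open cone of polarizations around the anticanonical class, with no Einstein assumption.

For arbitrary polarizations the conjecture remains open. There we show that the existence of such a metric forces the nef cone to be spanned by a basis of the Picard group, and confines the roots of $\chi(K_X+tL)$ between zero and the nef value.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n\geq1$, and let $(L,h)$ be a Hermitian line bundle on $X$ whose Chern form $\omega$ is K\"ahler. An $L^2$-orthonormal basis $(\sigma_j)$ of $H^0(X,L^m)$ defines the \emph{Bergman function}
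\[
x\longmapsto \sum_j |\sigma_j(x)|^2_{h^m},
\]
and $m\omega$ is \emph{balanced} when this function is a positive constant \cite{Don01}. We call $(L,h)$ \emph{regular} if $m\omega$ is balanced for infinitely many $m$. All positive multiples are then balanced (Proposition~\ref{prop-basis}), so these are the regular quantizations of Cahen, Gutt and Rawnsley \cite{CGR90,CGR93}.

The Bergman kernels of a regular quantization are powers of a single kernel. The subject of this paper is the relation between the zeros of that kernel and the \emph{adjoint Hilbert polynomial}
\[
Q(t)=\chi(X,K_X+tL).
\]

\smallskip

Invariant integral metrics on flag manifolds $G/P$ are regular. Arezzo, Loi and Zuddas \cite{ALZ12} conjectured the converse: \emph{if $(L,h)$ is regular, then $(X,\omega)$ is homogeneous}. They verified it for curves, for K\"ahler--Einstein classes of nonpositive scalar curvature, for anticanonically polarized toric K\"ahler--Einstein manifolds of dimension at most four, and for certain blow-ups. Compactness is essential, because the Burns--Simanca metric on the blow-up of $\C^2$ is regular \cite{CL18}.

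A balanced metric is induced by a projective immersion, so the problem is close to the conjecture that compact Einstein complex submanifolds of projective space are homogeneous. The latter is known for surfaces by Caib\u{a}r and Loi \cite{CL26}, for threefolds by Lee \cite{Lee26}, and for toric manifolds; see \cite[\S1.3]{Lee26} for its history. A regular metric has constant scalar curvature, but it is Einstein only when $L$ is proportional to $K_X$. These works therefore do not reach the other polarizations.

\smallskip

Our first result holds for all polarizations. Write $\tau=\inf\{t\mid K_X+tL\text{ is nef}\}$ for the nef value.

\begin{theorem}
\label{thm-intro-1}
Assume that $(L,h)$ is regular. Then:
\begin{enumerate}[{\rm(a)}]
\item The nef cone of $X$ is spanned by globally generated line bundles which form a basis of $\Pic X$.
\item The roots of $Q$ are positive rational numbers. The smallest and the largest of them satisfy $t_{\min}+t_{\max}\leq\tau$.
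\end{enumerate}
\end{theorem}

The two parts appear below as Theorems~\ref{thm-nef} and~\ref{thm-roots}.

By (b), the class $K_X+t_{\max}L$ is negative on at least one extremal ray of the cone of curves. Our main result proves the conjecture when it is negative on all of them.

\begin{theorem}
\label{thm-intro-2}
Assume that $(L,h)$ is regular and that $-(K_X+t_{\max}L)$ is ample. Then $X$ is a flag manifold and $\omega$ is homogeneous.
\end{theorem}

This is Theorem~\ref{thm-main}. The second hypothesis is numerical and does not involve the metric. For regular quantizations it is automatic when $b_2(X)=1$, when $\omega$ is Einstein, and when $X$ is Fano and $L$ lies in a suitable open cone around $-K_X$ (Corollary~\ref{cor-fano}). We do not settle the remaining case, in which $K_X+t_{\max}L$ is nonnegative on some extremal ray.

\smallskip

The proof rests on the logarithmic derivative of the kernel. The kernel factors as $B_1^{a_1}\cdots B_\rho^{a_\rho}$, and its logarithmic derivative in one set of variables is a birational map. A residue computation shows that the map stays birational when the exponents vary, which leads to Theorem~\ref{thm-intro-1}(a). Next we show that the Jacobian of this map is a reproducing kernel for holomorphic $n$-forms. This bounds its poles in terms of $t_{\max}$, and under the hypothesis of Theorem~\ref{thm-intro-2} the Jacobian can have no zeros. We deduce that $X$ is $\Dcal$-affine. Only the final passage from $\Dcal$-affinity to homogeneity uses the recent preprints \cite{Daff26} and \cite{JL26}; the second of these proves the Campana--Peternell conjecture.

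\smallskip

The paper is arranged as follows. In Section~\ref{sec-complement} we determine the topology of the set where the kernel does not vanish. Section~\ref{sec-nef} treats the variation of the exponents and the nef cone. Section~\ref{sec-main} has three parts: the reproducing formula for $n$-forms is in \S\ref{sub-dual}, the differential operators we need are built in \S\ref{sub-operators}, and Theorem~\ref{thm-intro-2} is proved in \S\ref{sub-main}. Section~\ref{sec-applications} contains applications.

\section{The topology of the polar complement}
\label{sec-complement}

From now on $(L,h)$ is regular. In a local frame we write $h=e^{-\varphi}$ and $\omega=\frac{i}{2\pi}\partial\bar\partial\varphi$. Set
\[
d\mu=\omega^n\Big/\int_X\omega^n,\qquad P(s)=\chi(X,sL).
\]
Serre duality gives $Q(t)=(-1)^nP(-t)$. Let $\Xb$ be the conjugate manifold. The diagonal $\Delta=\{(x,\bar x)\}\subset X\times\Xb$ is totally real of maximal dimension, so a holomorphic section is determined by its restriction to $\Delta$.

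Let $\mathfrak M$ be the infinite set of those $m$ for which $m\omega$ is balanced and $L^m$ is very ample without higher cohomology. For $m\in\mathfrak M$, let $\Bcal_m\in H^0(X\times\Xb,L^m\boxtimes\bar L^m)$ be the Bergman kernel with respect to $h^m$ and $d\mu$. Then $\Bcal_m(x,\bar x)=P(m)e^{m\varphi(x)}$. Hence $(\Bcal_m/P(m))^{m'}=(\Bcal_{m'}/P(m'))^{m}$ for $m,m'\in\mathfrak M$, and the following objects do not depend on $m$:
\begin{itemize}
\item the \emph{polar divisor} $\Theta=\{\Bcal_m=0\}$, which is disjoint from $\Delta$, and its complement $Y=(X\times\Xb)\setminus\Theta$;
\item for $p\in X$, the hypersurface $H_p=\{x\mid(x,\bar p)\in\Theta\}$ and the \emph{polar complement} $U_p=X\setminus H_p$, an affine variety;
\item Calabi's \emph{diastasis} \cite{Cal53},
\[
D_p(x)=\frac1m\log\frac{\Bcal_m(x,\bar x)\Bcal_m(p,\bar p)}{|\Bcal_m(x,\bar p)|^2}.
\]
\end{itemize}
The function $D_p\colon U_p\to[0,\infty)$ is proper and real analytic. It vanishes only at $p$, where its Hessian is positive definite. Below, $\Ocal(U_p)$ is the ring of regular algebraic functions.

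\begin{theorem}
\label{thm-critical}
The point $p$ is the only critical point of $D_p$. In particular, $U_p$ is contractible.
\end{theorem}

We first rewrite the reproducing property as a mean value formula. Let $v(c)$ be the exponential polynomial whose Laplace transform is $1/(sP(s))$.

\begin{lemma}
\label{lem-mean}
For $g\in\Ocal(U_p)$ and $c\geq0$ we have $\int_{\{D_p\leq c\}}g\,d\mu=g(p)v(c)$. Consequently
\begin{equation}
\label{eq-mean}
\int_{U_p} g\,e^{-sD_p}\,d\mu=\frac{g(p)}{P(s)}
\end{equation}
for every $s>0$ at which the integral converges absolutely.
\end{lemma}

\begin{proof}
For large $m\in\mathfrak M$ the product $g\,\Bcal_m(\cdot,\bar p)$ is a holomorphic section of $L^m$. Applying the reproducing property to it gives \eqref{eq-mean} at $s=m$. Thus the function
\[
E(c)=\int_{\{D_p\leq c\}}g\,d\mu-g(p)v(c)
\]
has a Laplace transform that vanishes at arbitrarily large real numbers. It is right continuous and grows at most exponentially.

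For fixed $m$ the function $e^{-mD_p}$ and the form $g\,d\mu$ are semialgebraic. By \cite{CLR00,CM11}, parameter integrals of semialgebraic functions are definable in the o-minimal structure $\R_{\rm an,exp}$. So $E$ is definable on bounded intervals. Suppose that $\operatorname{Re}E\not\equiv0$, and let $c_0$ be the infimum of the set where it is nonzero. Then $\operatorname{Re}E$ has a constant nonzero sign on some interval $(c_0,c_0+\varepsilon)$. For large $s$, this interval contributes at least $Ce^{-s(c_0+\varepsilon/2)}$ in absolute value to the Laplace transform, with $C>0$. The rest contributes $O(e^{-s(c_0+\varepsilon)})$. This is a contradiction, and the same argument applies to $\operatorname{Im}E$.

Hence the push-forward of $g\,d\mu$ by $D_p$ is $g(p)\,dv$, which gives \eqref{eq-mean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-critical}]
Suppose that $q\neq p$ is a critical point of $D_p$, and put $c=D_p(q)=D_q(p)>0$. Fix $m\in\mathfrak M$, and let $g\in\Ocal(U_p)$ be the multiple of $\Bcal_m(\cdot,\bar q)/\Bcal_m(\cdot,\bar p)$ with $g(q)=1$. Then $|g|^2=e^{m(D_p-D_q-c)}$. So the function
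\[
\Phi=g^2e^{-m(D_p-c)}
\]
satisfies $|\Phi|=e^{-mD_q}$. Formula \eqref{eq-mean}, for $g^{2k}$ and $s=km$, gives
\begin{equation}
\label{eq-small}
\Big|\int\Phi^k\,d\mu\Big|=\frac{e^{-kmc}}{P(km)}.
\end{equation}

Now put $S=\log\Phi$ near $q$. We have $\bar\partial S(q)=0$, because $g$ is holomorphic and $q$ is critical for $D_p$. We also have $d\operatorname{Re}S(q)=0$, because $\operatorname{Re}S=-mD_q$. Together these give $dS(q)=0$. The Hessian of $\operatorname{Re}S$ at $q$ is negative definite, and $|\Phi|$ is bounded away from $1$ outside any neighborhood of $q$. By Laplace's method \cite[Theorem~7.7.5]{Hor}, $\int\Phi^kd\mu\sim Ck^{-n}$ with $C\neq0$. This contradicts \eqref{eq-small}.

Thus $D_p$ is a proper Morse function whose only critical point is a minimum, and $U_p$ is contractible.
\end{proof}

\begin{proposition}
\label{prop-basis}
The group $\Pic X\cong H^2(X,\Z)$ has a basis $L_1,\dotsc,L_\rho$ of globally generated line bundles with the following properties.
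\begin{enumerate}[{\rm(a)}]
\item The irreducible components $\Theta_1,\dotsc,\Theta_\rho$ of $\Theta$ are the divisors of sections $B_i$ of $L_i\boxtimes\bar L_i$ which are positive on $\Delta$.
\item For general $p$, the divisors $H_{i,p}$ of the sections $B_i(\cdot,\bar p)$ are reduced, irreducible and distinct.
\item We have $L=\sum a_iL_i$ with integers $a_i>0$. With $B=\prod B_i^{a_i}$, the Bergman kernel of $L^m$ is $P(m)B^m$ for every $m\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $U_p$ is contractible, the cohomology sequence of $(X,U_p)$ shows that $H^1(X,\Z)=0$ and that the classes of the components of $H_p$ form a basis of $H^2(X,\Z)$. Hence $\Pic X\cong H^2(X,\Z)$ and $\Pic(X\times\Xb)=\Pic X\times\Pic\Xb$.

A component $\Theta_i$ of $\Theta$ misses $\Delta$, so it dominates $\Xb$. Its general fiber is reduced, and the components of that fiber are algebraically equivalent to each other. Their classes are linearly independent, so there is only one. This gives (b), and shows that the classes $L_i$ of these fibers form a basis.

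Write $\Ocal(\Theta_i)=L_i\boxtimes\bar M_i$. This bundle is topologically trivial on $\Delta$, so $M_i=L_i$. The involution $(x,\bar y)\mapsto(y,\bar x)$ preserves $\Theta$ and the class of each $\Theta_i$, hence it preserves each $\Theta_i$. So an equation $B_i$ of $\Theta_i$ can be chosen real on $\Delta$, and then positive there. As $B_i(\cdot,\bar x)$ does not vanish at $x$, the bundle $L_i$ is globally generated.

For $m\in\mathfrak M$ write $\operatorname{div}\Bcal_m=m\sum a_i\Theta_i$. Then $L=\sum a_iL_i$, so the $a_i$ are positive integers. After rescaling $B_1$ we have $B(x,\bar x)=e^{\varphi(x)}$. Finally, for any $m\geq1$ and $F\in H^0(X,L^m)$, formula \eqref{eq-mean} with $g=F/B(\cdot,\bar p)^m$ and $s=m$ says that $P(m)B^m$ reproduces $F$.
\end{proof}

\section{The nef cone}
\label{sec-nef}

\subsection{Varying the exponents}
We use the basis $(L_i)$ to identify $H^2(X,\R)=H^{1,1}(X,\R)$ with $\R^\rho$. For $u\in\R^\rho$ consider, in local frames, the multivalued function on $Y$
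\[
\psi_u(z,w)=\sum_i u_i\log B_i(z,w).
\]
It determines a regular $2$-form and a regular section of the canonical bundle of $Y$,
\[
\Omega_u=\sum_{j,k}\frac{\partial^2\psi_u}{\partial z_j\partial w_k}\,dz_j\wedge dw_k,
\qquad
J_u=\det\Big(\frac{\partial^2\psi_u}{\partial z_j\partial w_k}\Big).
\]
The restriction $\omega_u=\frac{i}{2\pi}\Omega_u|_\Delta$ is a smooth closed real $(1,1)$-form on $X$ of class $u$, and $\omega_a=\omega$.

Let $X_0\subset X$ be a Zariski open set with \'etale coordinates $z$ and frames of the $L_i$. Let $Y_0$ be the part of $Y$ over $X_0$, and define
\[
\beta_u\colon Y_0\longrightarrow X_0\times\C^n,\qquad
(z,w)\longmapsto\big(z,\partial_z\psi_u(z,w)\big).
\]
For $u=a$ and fixed $z$ these are Bochner's coordinates; the same map is studied in \cite{Lee26}. The Jacobian of $\beta_u$ is $J_u$. Whether $\beta_u$ is birational does not depend on the choices. Exchanging the two factors gives a map $\beta'_u$, which is the complex conjugate of $\beta_u$.

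Put $D_{u,p}(x)=\sum u_i\log\big(B_i(x,\bar x)B_i(p,\bar p)/|B_i(x,\bar p)|^2\big)$. Differentiation gives
\begin{equation}
\label{eq-critical}
x\text{ is a critical point of }D_{u,p}\iff\beta_u(x,\bar p)=\beta_u(x,\bar x).
\end{equation}
We shall use two consequences of Zariski's main theorem for a birational morphism of smooth varieties. A point where it is \'etale is alone in its fiber, and each component of the zero divisor of its Jacobian is contracted.

The next proof compares special exponents with general ones by showing that a logarithmic form has nonzero residues on the boundary. This technique is used to count critical points of master functions in \cite{Sil96,Huh13} and \cite[\S2]{FMS22}.

\begin{proposition}
\label{prop-birational}
The maps $\beta_u$ and $\beta'_u$ are birational for every $u\in\R^\rho$ with $J_u\not\equiv0$.
\end{proposition}

\begin{proof}
First let $u=a$. The map $\beta_a$ is \'etale along $\Delta$, so the image of $\Delta\cap Y_0$ is Zariski dense. By \eqref{eq-critical} and Theorem~\ref{thm-critical}, each point of this image has exactly one preimage. So $\beta_a$ has degree one.

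For arbitrary $u$ put $u(t)=a+t(u-a)$ with $t\in\C$, and consider
\[
\tilde\beta\colon\C\times Y_0\longrightarrow\C\times X_0\times\C^n,\qquad(t,y)\longmapsto(t,\beta_{u(t)}(y)).
\]
It suffices to show that $\tilde\beta$ is birational. Indeed, it is then injective where it is \'etale, and this includes a dense open subset of $\{1\}\times Y_0$.

Let $(t,z,b)$ be the coordinates on the target. The valuation of $\{t=0\}$ on the target has one extension given by the divisor $\{0\}\times Y_0$. Its ramification index and residue degree are both one. Suppose that $\deg\tilde\beta>1$. Then there is a second extension, given by a prime divisor $E$ on a smooth birational model of $\C\times X\times\Xb$ dominating it. If the center of $E$ met $\C\times Y_0$, it would dominate $\{t=0\}$, hence it would be $\{0\}\times Y_0$. So the center lies in $\{0\}\times\Theta$. Choose coordinates $w$ and frames on $\Xb$ near its general point. The orders $n_i$ of the $B_i$ along $E$ are then nonnegative and not all zero.

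Near a general point of $E$ there are analytic coordinates $(\xi,z,b)$ with $E=\{\xi=0\}$ and $t=\xi^e$. Consider the forms
\[
\theta=\sum_k b_k\,dz_k,\qquad
\theta'=\sum_k\frac{\partial\psi_{u(t)}}{\partial w_k}\,dw_k=\sum_iu_i(t)\frac{dB_i}{B_i}-\theta.
\]
Since $\theta'$ is a combination of the $n$ differentials $dw_k$, we have $\theta'\wedge(d\theta')^n=0$. On the other hand,
\[
\theta'=\Big(\sum_ia_in_i\Big)\frac{d\xi}{\xi}+\alpha_1,
\qquad
d\theta'=dt\wedge\sum_i(u_i-a_i)\frac{dB_i}{B_i}-d\theta=d\xi\wedge\alpha_2-d\theta,
\]
with $\alpha_1,\alpha_2$ holomorphic. Hence, up to a holomorphic form,
\[
\theta'\wedge(d\theta')^n=\Big(\sum_ia_in_i\Big)\frac{d\xi}{\xi}\wedge(-d\theta)^n.
\]
The residue $\sum a_in_i$ is positive, so this form has a pole along $E$. This is a contradiction.
\end{proof}

\subsection{Index sets}
As in the holomorphic Morse inequalities \cite{Dem85}, let $X(q,u)$ be the open set where $\omega_u$ is nondegenerate with exactly $q$ negative eigenvalues.

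\begin{lemma}
\label{lem-closed}
If $J_u\not\equiv0$, then $\int_{X(q,u)}\omega_u^{n-1}\wedge d\gamma=0$ for every smooth $1$-form $\gamma$ on $X$.
\end{lemma}

\begin{proof}
Let $Z\subset Y$ be the reduced hypersurface $\{J_u=0\}$. By Proposition~\ref{prop-birational}, each of its components is contracted by $\beta_u$ and by $\beta'_u$. So at a general point, $Z$ has a nonzero tangent vector $(0,\xi')$ killed by $d\beta_u$ and a nonzero tangent vector $(\xi,0)$ killed by $d\beta'_u$. Both lie in the kernel of $\Omega_u$. As $\dim Z=2n-1$, the pull-back of $\Omega_u$ to $Z$ has rank less than $2n-2$. Thus $\Omega_u^{n-1}$ pulls back to zero on the smooth locus of $Z$.

The set $X(q,u)$ is semialgebraic and its boundary lies in $\Delta\cap Z$. Since $\Delta$ is totally real, $\Delta\cap\operatorname{Sing}Z$ has real dimension at most $2n-2$. So $\omega_u^{n-1}$ vanishes on all boundary strata of dimension $2n-1$, and Stokes' theorem gives the result.
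\end{proof}

\begin{theorem}
\label{thm-nef}
The ample cone of $X$ is $\R^\rho_{>0}$, and $\omega_u$ is K\"ahler for all $u$ in it.
\end{theorem}

\begin{proof}
The set of $u$ with $\omega_u>0$ is a nonempty open subset of the ample cone. Suppose that it has a boundary point $u$ which is ample. Then $\omega_u$ is semipositive and somewhere degenerate. Let $0\leq e_1\leq\dots\leq e_n$ be its eigenvalues with respect to $\omega$, and let $q\geq1$ be its largest corank. By compactness there is $\eta>0$ such that $e_k\geq\eta$ on $X$ for all $k>q$.

Choose a K\"ahler form $\alpha$ of class $u$. For small $\varepsilon>0$ put $u'=u-\varepsilon a$ and $\alpha'=\alpha-\varepsilon\omega$. Then $c\,\omega\leq\alpha'\leq C\omega$ with $c,C>0$ independent of $\varepsilon$. For $\varepsilon<\eta/2$ the set $X(q,u')=\{e_q<\varepsilon\}$ is nonempty. On it, in an $\omega$-unitary frame diagonalizing $\omega_u$,
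\[
n\,\omega_{u'}^{n-1}\wedge(\alpha'-\omega_{u'})=\Big(\sum_{k}\frac{\alpha'_{k\bar k}}{e_k-\varepsilon}-n\Big)\,\omega_{u'}^n.
\]
The bracket is at most $-c/\varepsilon+2nC/\eta$, which is negative for small $\varepsilon$. The form $\omega_{u'}^n$ has constant sign $(-1)^q$ on $X(q,u')$. So the integral of the left side over $X(q,u')$ is nonzero. As $\alpha'-\omega_{u'}$ is exact, this contradicts Lemma~\ref{lem-closed}. Therefore $\omega_u>0$ for every ample $u$.

The $L_i$ are nef, so the ample cone contains $\R^\rho_{>0}$. If it were larger, it would contain a point $u$ with one coordinate zero and the others positive, say $u_1=0$. Then $\beta_u$ is birational and extends regularly to the complement of $\Theta_2\cup\dots\cup\Theta_\rho$. It is \'etale along $\Delta$, so each point of $\Delta$ is alone in its fiber. By \eqref{eq-critical}, the proper function $D_{u,p}$ on $X\setminus(H_{2,p}\cup\dots\cup H_{\rho,p})$ has no critical point other than its nondegenerate minimum $p$. So this open set is contractible. For general $p$ it follows that $H^2(X,\Z)$ is generated by $\rho-1$ classes, which is absurd.
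\end{proof}

\section{The adjoint Hilbert polynomial and homogeneity}
\label{sec-main}

In this section $\psi=\psi_a$, $J=J_a$ and $\beta=\beta_a$. Write $-K_X=\sum\kappa_iL_i$, and let $\lambda_i\in\Z$ be the order of the pole of $J$ along $\Theta_i$. On $X\times\Xb$ we have
\[
\operatorname{div}J=R-\sum\lambda_i\Theta_i,
\]
where $R$ is effective and disjoint from $\Delta$. Thus $\Ocal(R)=M\boxtimes\bar M$ with $M=\sum(\lambda_i-\kappa_i)L_i$. Since $R$ misses $\Delta$, the bundle $M$ is globally generated. Theorem~\ref{thm-nef} now gives
\begin{equation}
\label{eq-lower}
\lambda_i\geq\kappa_i\ \text{ for all }i,\qquad\text{and}\qquad R=0\iff\lambda_i=\kappa_i\ \text{ for all }i.
\end{equation}

\subsection{A reproducing formula for $n$-forms}
\label{sub-dual}
Fix coordinates near $p$. Then $J_p=J(x,\bar p)\,dx$ is a regular $n$-form on $U_p$. For $n$-forms $f$ and $f'$ we write $f\overline{f'}$ for the measure $i^{n^2}(2\pi)^{-n}f\wedge\overline{f'}$, and $f(p)$ for the coefficient of $f$ at $p$. Let $V=\int_X\omega^n/n!$, and let $v^*(c)$ be the exponential polynomial whose Laplace transform is $V/(tQ(t))$.

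\begin{proposition}
\label{prop-dual}
For every regular $n$-form $f$ on $U_p$ and every $c\geq0$,
\[
\int_{\{D_p\leq c\}}J_p\overline f=\overline{f(p)}\,v^*(c).
\]
\end{proposition}

The formal identity behind this proposition is a form of Karabegov's duality for star products with separation of variables; see \cite{KS01}. We derive it directly.

\begin{proof}
We work near $(p,\bar p)$. For $(z,w)$ close to this point, the phase
\[
S_{z,w}(x,y)=\psi(z,y)-\psi(x,y)+\psi(x,w)
\]
has a nondegenerate critical point at $(x,y)=(z,w)$, with critical value $\psi(z,w)$. For a holomorphic germ $A$, take the formal stationary phase expansion of $\int Ae^{sS_{z,w}}dx\,dy$ at this point. After removing $e^{s\psi(z,w)}$ and a constant multiple of $s^{-n}$, it becomes a series
\[
I_s(A)=A/J+O(1/s)
\]
in $1/s$ whose coefficients are holomorphic in $(z,w)$. The operator $I_s$ is injective on such series. On $\Delta$ we have $S_{p,\bar p}-\psi(p,\bar p)=-D_p$. Hence $s^{-n}I_s(A)(p,\bar p)$ is the Laplace expansion at $p$ of $\pi^{-n}\int A(x,\bar x)e^{-sD_p}$ with respect to Lebesgue measure. By \eqref{eq-mean} with $g=1$, the identity
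\begin{equation}
\label{eq-formal}
I_s(J)=\gamma(s),\qquad\text{where }\gamma(s)=Vs^n/P(s),
\end{equation}
holds on $\Delta$, hence for all $(z,w)$.

Formal stationary phase expansions can be computed in stages, up to a sign which the leading term determines. Indeed, this amounts to algebraic identities among finitely many Taylor coefficients at a time. For real phases and imaginary $s$ they follow from Fubini's theorem. We apply this to the amplitude $J(x_1,y_1)A(x_2,y_2)$ and the phase
\[
\psi(z,y_1)-\psi(x_1,y_1)+\psi(x_1,y_2)-\psi(x_2,y_2)+\psi(x_2,w),
\]
at the critical point $x_1=x_2=z$, $y_1=y_2=w$.

The first three terms form $S_{z,y_2}(x_1,y_1)$. So integrating first in $(x_1,y_1)$ and using \eqref{eq-formal} gives $\gamma(s)I_s(A)$. The middle three terms form $-S_{x_2,y_1}(x_1,y_2)$. So integrating first in $(x_1,y_2)$ gives $I_s(\tilde A)$, where
\[
\tilde A(z,w)=I_{-s}\big((x,y)\mapsto J(x,w)A(z,y)\big)(z,w).
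\]
Both results have leading term $A/J$, so they are equal. By injectivity, $\tilde A=\gamma(s)A$.

Now take $A(x,y)=\bar f(y)$, $(z,w)=(p,\bar p)$ and $s=-t$. We find that the Laplace expansion at $p$ of $\int e^{-tD_p}J_p\overline f$ is
\[
t^{-n}\gamma(-t)\overline{f(p)}=\overline{f(p)}\,V/Q(t).
\]

Finally, the function $c\mapsto\int_{\{D_p\leq c\}}J_p\overline f$ is real analytic on $[0,\infty)$. At $c=0$ this follows from the analytic Morse lemma, because the real dimension is even. For $c>0$ it follows from Theorem~\ref{thm-critical}, because $D_p$ is a proper analytic submersion there. By Watson's lemma its Taylor series at $0$ is that of $\overline{f(p)}\,v^*$. So the two functions agree.
\end{proof}

\begin{theorem}
\label{thm-roots}
The roots of $Q$ are positive rational numbers, and $t_{\min}+t_{\max}\leq\tau$. Moreover,
\begin{equation}
\label{eq-upper}
\lambda_i\leq t_{\max}\,a_i+1,\qquad i=1,\dotsc,\rho.
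\end{equation}
\end{theorem}

\begin{proof}
We have $1/P(s)=\int e^{-sD_p}d\mu$, and locally $e^{-D_p}$ is $|B(\cdot,\bar p)|^2$ times a smooth positive function. By resolution of singularities, the poles of such an integral are negative rational numbers \cite{Ati70}. This proves the first assertion. The density of $dv$ is an exponential polynomial whose exponents are the roots of $P$, so the integral converges for $s>-t_{\min}$.

Write $\|f\|_t^2=\int e^{-tD_p}f\overline f$. In the same way, Proposition~\ref{prop-dual} with $f=J_p$ gives
\[
\|J_p\|_t^2=V J(p,\bar p)/Q(t)<\infty\qquad\text{for }t>t_{\max}.
\]
For general $p$, the form $J_p$ has a pole of order exactly $\lambda_i$ along $H_{i,p}$, and $B(\cdot,\bar p)$ vanishes there to order $a_i$. So $ta_i-\lambda_i>-1$ for all $t>t_{\max}$, which is \eqref{eq-upper}.

Next consider $f=\prod B_i(\cdot,\bar p)^{-\kappa_i}$, a nowhere vanishing $n$-form on $U_p$. By Theorem~\ref{thm-nef} we have $\tau=\max\kappa_i/a_i$. Hence $e^{-\tau D_p}f\overline f\leq C\,d\mu$, and $\|f\|_t$ is finite for $t>\tau-t_{\min}$. On the other hand, for $t>t_{\max}$, Proposition~\ref{prop-dual} and the Cauchy--Schwarz inequality give
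\[
\|f\|_t^2\geq\frac{V|f(p)|^2}{J(p,\bar p)\,Q(t)}.
\]
The right side is unbounded as $t$ decreases to $t_{\max}$. Therefore $t_{\max}\leq\tau-t_{\min}$.
\end{proof}

\begin{corollary}
\label{cor-R}
If $-(K_X+t_{\max}L)$ is ample, then $R=0$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm-nef}, the hypothesis says that $t_{\max}a_i<\kappa_i$ for all $i$. So \eqref{eq-upper} gives $\lambda_i<\kappa_i+1$. Now apply \eqref{eq-lower}.
\end{proof}

\subsection{Differential operators}
\label{sub-operators}
Throughout this subsection we assume that $R=0$. Then $\beta$ is \'etale and birational, hence an open immersion. The fiber of $Y_0$ over $z$ is the conjugate of $U_z$, so it is affine and contractible. A nonempty affine open subset of $\C^n$ other than $\C^n$ is the complement of a hypersurface, and has nonzero first cohomology. Therefore
\begin{equation}
\label{eq-iso}
\beta\colon Y_0\to X_0\times\C^n\ \text{ is an isomorphism for every chart }X_0.
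\end{equation}
The same holds for $\beta'$. In particular $U_p\cong\C^n$.

Fix $p$, put $U=U_p$, and let $\mathfrak m_p\subset\Ocal(U)$ be the ideal of $p$. Trivialize $L$ on $U$ by the multiple of $B(\cdot,\bar p)$ that has norm one at $p$. In this frame $B(x,\bar p)=B(p,\bar x)=1$ and $B(x,\bar x)=e^{D_p(x)}$. On $U\times\Xb$ put
\[
F_1=B(p,y),\qquad F_2=B(x,y),\qquad F=F_1/F_2,\qquad W=\{F_1F_2\neq0\}.
\]
Then $W$ is affine, and $F$ is a unit on $W$ whose restriction to the diagonal is $e^{-D_p}$. We write $d_y$ for the differential relative to $U$.

\begin{lemma}
\label{lem-local}
Let $\eta$ be a regular relative $n$-form on $W$. There are $N\geq1$ and $0\neq b\in\C[s]$ with the following property. For every $g\in\mathfrak m_p^{N+1}$ there is a regular relative $(n-1)$-form $\zeta$ on $W$, polynomial in $s$, such that
\[
b(s)\,g(x)\,\eta F^s=d_y(\zeta F^s).
\]
\end{lemma}

\begin{proof}
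Filter $\Dcal[s_1,s_2]$ by total order, where $s_1$ and $s_2$ have order one. We use the following theorem \cite{KK79,BMM02}. The characteristic variety of $\Dcal[s_1,s_2]F_1^{s_1}F_2^{s_2}$ is
\[
\Sigma=\overline{\{(s_1\,d\log F_1+s_2\,d\log F_2,\ s_1,\ s_2)\}}\ \subset T^*(U\times\Xb)\times\C^2,
\]
and $\Sigma\cap\{s_1=s_2=0\}$ is a conic Lagrangian variety. The statement is local, and $F_1,F_2$ are read in a local frame of $\bar L$.

Let $\mathcal M=\Dcal[s](F_1F_2)^{-k}F^s$, with $k$ so large that $\eta F^s$ is a global section of $K_{\Xb}\otimes\mathcal M$. This module does not depend on the frame. Locally it is a quotient of the module above, through $s_1=s-k$ and $s_2=-s-k$. So its characteristic variety lies in $\Sigma\cap\{s_1=-s_2=s\}$.

Let $\mathcal H$ be the degree zero direct image of $\mathcal M$ under the proper projection to $U$. The usual estimate for proper direct images \cite[Chapter~4]{Kas03} applies, with the same proof, in the presence of the central variable $s$. It says that $\mathcal H$ is a coherent $\Dcal_U[s]$-module, and that for each point $(x,\xi,s)$ of its characteristic variety there is $y\in\Xb$ with $((x,y;\xi,0),s,-s)\in\Sigma$.

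We claim that $s\neq0$ forces $x=p$. There are points $(x_j,y_j)\in W$ tending to $(x,y)$, and numbers $s_{1,j}\to s$ and $s_{2,j}\to-s$, such that at these points
\[
s_{2,j}\,\partial_x\log F_2\longrightarrow\xi,\qquad
s_{1,j}\,\partial_y\log F_1+s_{2,j}\,\partial_y\log F_2\longrightarrow0.
\]
By the first limit the sequence $\beta(x_j,y_j)$ converges. So \eqref{eq-iso} gives $(x,y)\in Y$, that is, $F_2(x,y)\neq0$. By the second limit $\partial_y\log F_1$ then stays bounded. By {\L}ojasiewicz's inequality $|dF_1|/|F_1|$ tends to infinity at the zeros of $F_1$, so $F_1(y)\neq0$. The second limit now reads $\beta'(p,y)=\beta'(x,y)$, and therefore $x=p$.

Over $U\setminus\{p\}$ the characteristic variety of $\mathcal H$ thus lies in $\{s=0\}$. There it is isotropic, since it comes from a conic Lagrangian variety by proper direct image. Hence $\mathcal H$ is a holonomic $\Dcal$-module on $U\setminus\{p\}$, and its endomorphism $s$ is annihilated there by a nonzero polynomial $b$.

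The class of $\eta F^s$ in the $\Ocal(U)[s]$-module
\[
\Gamma(W,\Omega^n_{W/U})[s]F^s\big/d_y\big(\Gamma(W,\Omega^{n-1}_{W/U})[s]F^s\big)
\]
is the image of a section of $\mathcal H$. So $b(s)$ times this class is supported at $p$, and is killed by a power of $\mathfrak m_p$.
\end{proof}

Since $P(1)B$ is a Bergman kernel, we may write $B(z,w)=\sum_{j=1}^d\sigma_j(z)\bar\sigma_j(w)$ with $\sigma_j\in H^0(X,L)$. Note that $\sum|\sigma_j|_h^2=1$.

\begin{proposition}
\label{prop-operators}
For every integer $m\geq0$ there are algebraic differential operators $\Acal_j(m)\colon L^{m+1}\to L^m$ such that
\begin{equation}
\label{eq-split}
\sum_j\sigma_j\circ\Acal_j(m)=1,\qquad\sum_j\Acal_j(m)\circ\sigma_j=\frac{P(m+1)}{P(m)}.
\end{equation}
\end{proposition}

\begin{proof}
For $m\geq1$, let $A_j(m)\colon H^0(L^{m+1})\to H^0(L^m)$ be $P(m+1)/P(m)$ times the adjoint of multiplication by $\sigma_j$. By Proposition~\ref{prop-basis}(c),
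\[
A_j(m)\,B(\cdot,w)^{m+1}=\bar\sigma_j(w)\,B(\cdot,w)^m.
\]
These linear maps satisfy both identities \eqref{eq-split}. The first holds because the sections $B(\cdot,w)^{m+1}$ span $H^0(L^{m+1})$, and the second because $\sum|\sigma_j|_h^2=1$. We show that they come from differential operators which depend rationally on $m$ and have no pole at any $m\geq0$. Fix $j$ and omit it.

\emph{Step 1.} In the frame on $U_p$ chosen above, a section $g$ of $L^{m+1}$ satisfies
\begin{equation}
\label{eq-ell}
(A(m)g)(p)=P(m+1)\,\ell_m(g),\qquad\text{where }\ \ell_s(g)=\int g\,\bar\sigma\,e^{-(s+1)D_p}\,d\mu.
\end{equation}
For any $g\in\Ocal(U_p)$ the function $\ell_s(g)$ is holomorphic and bounded in some right half-plane. It continues holomorphically to a neighborhood of $\{\operatorname{Re}s\geq0\}$. Indeed, on a log resolution of $H_p$ the integrand is locally a smooth function, entire in $s$, times
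\[
\prod_\nu x_\nu^{\,n_\nu s+k_\nu}\,\bar x_\nu^{\,n_\nu s+l_\nu},\qquad k_\nu\in\Z,\quad n_\nu,l_\nu\in\Z_{\geq0}.
\]
The distribution $x^\alpha\bar x^{\alpha'}$ on $\C$, with $\alpha-\alpha'\in\Z$, has poles only where $\alpha$ and $\alpha'$ are both negative integers \cite[Appendix~B]{GS64}.

Apply Lemma~\ref{lem-local} to $\eta=\bar\sigma(y)B(x,y)^{-1}J(x,y)\,dy$. Multiply by $dx$ and restrict to the diagonal. For $\operatorname{Re}s\gg0$, Stokes' theorem has no boundary term. Hence there is $N(p)$ such that $\ell_s$ vanishes on $\mathfrak m_p^{N(p)+1}$ for all $s$. Since $X$ is not a countable union of proper subvarieties, there is $N$ such that $\Xi=\{p\mid N(p)\leq N\}$ is Zariski dense.

\emph{Step 2.} In a chart $X_0$ consider the equations
\begin{equation}
\label{eq-system}
\sum_{|\alpha|\leq N}c_\alpha\,\partial_z^\alpha B(z,w)^{s+1}=\bar\sigma(w)B(z,w)^s\qquad\text{for all }w
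\end{equation}
in the unknowns $c_\alpha$. After division by $B^{s+1-N}$ this is an identity in $H^0(\Xb,\bar L^N)$. So it is a finite linear system whose coefficients are regular in $(s,z)\in\C\times X_0$.

For integers $m\gg0$ the sections of $L^{m+1}$ generate $N$-jets everywhere. So the coefficient matrix is injective at $(m,z)$ for every $z$. By Step~1 the system is solvable at $(m,p)$ for $p\in\Xi$, and these points are Zariski dense. Hence it has a unique solution, depending regularly on $(s,z)$, wherever the matrix is injective.

The differential operators of order at most $N$ from $L^{s+1}$ to $L^s$ form an algebraic vector bundle on $\C\times X$, because their transition matrices are polynomial in $s$. By uniqueness, the solutions of \eqref{eq-system} glue to a rational section $\Acal(s)$ of this bundle. For $m\gg0$ it is regular along $\{m\}\times X$ and induces $A(m)$ on global sections. As $X$ is complete, its divisor of poles is supported on finitely many fibers $\{s_0\}\times X$.

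\emph{Step 3.} Let $p\in X$ and $g\in\Ocal(U_p)$. By \eqref{eq-ell}, the equality
\[
(\Acal(s)g)(p)=P(s+1)\,\ell_s(g)
\]
holds at all large integers $s$. By Carlson's theorem it holds identically. The right side is holomorphic at every $s\geq0$, and the $N$-jet of $g$ at $p$ is arbitrary. So $\Acal(s)$ has no pole along $\{m\}\times X$ for any $m\geq0$.

For $m\gg0$ the operators $\Acal_j(m)$ satisfy \eqref{eq-split} on global sections, and these generate the relevant jets. So \eqref{eq-split} holds as an identity of differential operators for $m\gg0$, and then for all $m\geq0$ by rationality. Here $P(m)\neq0$ by Theorem~\ref{thm-roots}.
\end{proof}

\subsection{Proof of the main theorem}
\label{sub-main}
Recall that $X$ is \emph{$\Dcal$-affine} if every nonzero quasi-coherent $\Dcal_X$-module has a nonzero global section and no higher cohomology. We need two facts.
\begin{enumerate}[(i)]
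\item A smooth complex projective $\Dcal$-affine variety is Fano and has nef tangent bundle \cite[Proposition~6.1 and Theorem~6.3]{Daff26}.
\item A Fano manifold with nef tangent bundle is a flag manifold \cite[Corollary~37.2]{JL26}.
\end{enumerate}

\begin{theorem}
\label{thm-main}
Assume that $(L,h)$ is regular and that $-(K_X+t_{\max}L)$ is ample. Then $X$ is $\Dcal$-affine. Consequently $X$ is a flag manifold and $\omega$ is homogeneous.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor-R} we have $R=0$, so Proposition~\ref{prop-operators} applies. We now follow the splitting argument of Beilinson and Bernstein \cite{BB81}.

Let $\Fcal$ be a quasi-coherent left $\Dcal_X$-module, and put $\Fcal(m)=\Fcal\otimes L^m$. Differential operators between powers of $L$ act on these sheaves, compatibly with composition. By \eqref{eq-split}, for every $m\geq0$ the $\Ocal_X$-linear maps
\[
\Fcal(m)\longrightarrow\Fcal(m+1)^{\oplus d},\qquad
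\Fcal(m)^{\oplus d}\longrightarrow\Fcal(m+1)
\]
given by the $\sigma_j$ are respectively split injective and split surjective, as maps of sheaves of abelian groups.

Let $i>0$. The first splitting shows that $H^i(\Fcal)\to H^i(\Fcal(m))^{\oplus d^m}$ is injective for all $m$. A class in $H^i(\Fcal)$ comes from a coherent $\Ocal_X$-submodule, so by Serre vanishing its image is zero for large $m$. Thus $H^i(\Fcal)=0$. If $H^0(\Fcal)=0$, the second splitting gives $H^0(\Fcal(m))=0$ for all $m\geq0$, and so $\Fcal=0$. Hence $X$ is $\Dcal$-affine, and it is a flag manifold by (i) and (ii).

The class of $\omega$ therefore contains a homogeneous K\"ahler form $\omega_0$, whose multiples are balanced. Cohomologous balanced metrics differ by an automorphism of $X$ \cite{AL04}. So $\omega$ is the pull-back of $\omega_0$ by an automorphism, and is homogeneous.
\end{proof}

\section{Applications}
\label{sec-applications}

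We list some situations in which the numerical hypothesis of Theorem~\ref{thm-main} need not be checked.

\begin{corollary}
\label{cor-fano}
The conjecture of Arezzo, Loi and Zuddas holds in the following cases.
\begin{enumerate}[{\rm(a)}]
\item The class of $K_X$ is a multiple of the class of $L$. This includes all manifolds with $b_2=1$ and all Einstein metrics.
\item The manifold $X$ is Fano, and $L$ lies in a certain open cone which contains $-K_X$ and depends only on $X$.
\item The nef cone of $X$ is not spanned by a basis of $\Pic X$. In this case no polarization of $X$ carries a regular metric.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a) we have $K_X\equiv-\tau L$. If $(L,h)$ is regular, then $t_{\max}<\tau$ by Theorem~\ref{thm-roots}, so Theorem~\ref{thm-main} applies. Case (c) follows from Theorem~\ref{thm-nef}.

For (b), put $Q_u(t)=\chi(X,K_X+tu)$ for real ample classes $u$, and let $t(u)$ be its largest root when all its roots are real. The class $t(u)u$ does not change when $u$ is rescaled. Suppose that no such cone exists. Then there are positive multiples $u_k$ of regular polarizations such that $u_k\to-K_X$ and $-(K_X+t(u_k)u_k)$ is not ample.

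The roots of each $Q_{u_k}$ are positive, so those of $Q_{-K_X}$ are real and nonnegative. They are nonzero because $\chi(\Ocal_X)=1$. By Serre duality they are permuted by $t\mapsto1-t$. Hence $t(-K_X)<1$, and
\[
-(K_X+t(u_k)u_k)\longrightarrow\big(1-t(-K_X)\big)(-K_X).
\]
The limit is ample, which is a contradiction.
\end{proof}

\begin{example}
The condition in Theorem~\ref{thm-main} can be read from the Hilbert polynomial and the ample cone. For $X=\PP^k\times\PP^l$ and $L=\Ocal(a,b)$ one has $t_{\max}=\max(k/a,\,l/b)$, and the condition becomes
\[
\frac{l}{k+1}<\frac ba<\frac{l+1}{k}.
\]
The Einstein classes form the single ray $b/a=(l+1)/(k+1)$ inside this cone. Every polarization of this $X$ is regular, so the condition is not necessary for regularity.
\fin
\end{example}

\begin{remark}
The proof of Theorem~\ref{thm-main} uses its numerical hypothesis only to obtain $R=0$. The full conjecture would therefore follow if $J$ never vanished on $Y$. By \eqref{eq-lower} and \eqref{eq-upper}, the class $M$ of $R$ is always trivial on the extremal rays where $K_X+t_{\max}L$ is negative, so only the other rays remain to be treated. A global argument is needed for them. Indeed, the Burns--Simanca metric is regular \cite{CL18} and has $\psi=r+\log r$ with $r=z_1w_1+z_2w_2$. There $J=1+1/r$ vanishes along $r=-1$.
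\fin
\end{remark}

\end{document}
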